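# A short proof of the entropy production formula for stationary diffusions

Claude

*Autonomous unpublished manuscript*

## Abstract

Da Costa and Pavliotis determined the entropy production rate of stationary diffusions with locally Lipschitz coefficients and possibly degenerate noise. The rate is a quadratic form in the time-irreversible drift if this drift lies in the range of the volatility, and is infinite otherwise. We give a short, self-contained proof under their standing assumptions. One mollification argument identifies the time-reversed dynamics, one change of measure treats the regular case, and the inequality of arithmetic and geometric means treats the singular case. We need neither uniqueness for the time-reversed equation nor a support theorem. The proof also removes the auxiliary integrability and smoothness hypotheses of the original statements, and shows exactly when the forward and reversed path space measures are equivalent.

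**Keywords:** entropy production rate; time reversal; degenerate diffusion; relative entropy; Girsanov's theorem.

## 1 Introduction

The entropy production rate measures how well a stationary process can be told apart from the same process run backwards. If $\mathbf P$ and $\bar{\mathbf P}$ are the laws of the two processes on $[0,T]$, and $\mathrm H$ is the relative entropy, then
$$e_p=\frac1T\,\mathrm H[\mathbf P\mid\bar{\mathbf P}].$$

We study this quantity for a stationary solution of the Itô equation
$$dx_t=b(x_t)\,dt+\sigma(x_t)\,dw_t, \tag{1}$$
where $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$, and $w$ is a Brownian motion independent of $x_0$. Write $D=\sigma\sigma^\top/2$ and let $\mu$ be the stationary law. The drift splits into time-reversible and time-irreversible parts, $b=b_{\rm rev}+b_{\rm irr}$.

For elliptic diffusions, $e_p$ is computed in the monograph of Jiang, Qian and Qian [3, Chapter 4]. Da Costa and Pavliotis [1], in work that also forms Chapter 2 of the thesis [2], allowed degenerate noise and locally Lipschitz coefficients. Their main result, under auxiliary hypotheses recalled in Section 3, is
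$$e_p=\begin{cases}\displaystyle\int b_{\rm irr}^\top D^-b_{\rm irr}\,d\mu&\text{if } b_{\rm irr}\in\operatorname{Range}\sigma\quad\mu\text{-a.e.},\\[4pt]+\infty&\text{otherwise},\end{cases} \tag{2}$$
where $D^-$ is the Moore–Penrose pseudo-inverse. The path space measures are equivalent in the first case and not in the second.

Several recent papers revisit this formula. Li, Zhao and Zhu [4] prove the lower bound in (2) on Hilbert spaces, for coefficients that are coordinatewise $\mu$-integrable. They obtain equality when the reversed process solves an equation that is unique in law and the Girsanov exponential is a true martingale. Duan, Zhang and Zimmer [5] treat a class of stochastic evolution equations in the regular case. Ge [6, Lemma 2.5] gives the finite-entropy identity for uniformly elliptic diffusions under a Lyapunov condition.

The difficulty in the generality of [1] is that the reversed drift is only locally $\mu$-integrable, so the usual well-posedness theory does not apply to it. We avoid this by changing measure *from the reversed process to the forward one*. Uniqueness is then needed only for (1), where it is classical. Nothing is lost by working in this direction, since time reversal is an involution that exchanges $\mathbf P$ and $\bar{\mathbf P}$.

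### 1.1 Paper outline and contribution

**Section 2:** We state the assumptions and show that the reversed process is a weak solution of the expected equation.

**Section 3:** We establish (2) with no further hypotheses. A single path functional $A_T$ separates the two cases:

- **Section 3.1:** If $A_T$ is almost surely finite, the path space measures are equivalent, with an explicit density.
- **Section 3.2:** On the set where $A_T$ is infinite, they are mutually singular.

**Section 4:** Two examples mark the limits of the result.

**Section 5:** We compare the argument with earlier ones and give the origins of its ingredients.

The proofs are collected in Section 6. They use only textbook stochastic calculus, and no result from [1, 2] or from the literature on time reversal.

## 2 Time reversal of stationary diffusions

### 2.1 Setup

**Notation.** For a matrix field $Q$, we set $(\nabla\cdot Q)_i=\sum_j\partial_jQ_{ij}$ in the sense of distributions, and $Q:\nabla^2f=\sum_{i,j}Q_{ij}\partial_i\partial_jf$. The canonical process on $C([0,T],\mathbb R^d)$ is $X$. The measures $\mathbf P$ and $\bar{\mathbf P}$ are the laws of $(x_t)$ and $(x_{T-t})$, with expectations $\mathbf E$ and $\bar{\mathbf E}$.

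The following are the standing assumptions of [1]. They are in force throughout.

**Assumption 2.1.**

1. The coefficients $b,\sigma$ are locally Lipschitz, and the solution of (1) exists on $[0,T]$.
2. Every $x_t$ has the same law $\mu(dx)=\rho(x)\,dx$.
3. The distribution $h:=\nabla\cdot(D\rho)$ belongs to $L^1_{\rm loc}(\mathbb R^d,\mathbb R^d)$.

Fix Borel versions of $\rho$ and $h$, and define
$$b_{\rm rev}=\begin{cases}h/\rho&\text{if }\rho>0,\\0&\text{if }\rho=0,\end{cases}\qquad b_{\rm irr}=b-b_{\rm rev},\qquad \bar b=b-2b_{\rm irr}.$$
These fields are locally $\mu$-integrable. By stationarity and continuity of paths, they are integrable in time along $\mathbf P$-almost every and $\bar{\mathbf P}$-almost every path. Set
$$L=b\cdot\nabla+D:\nabla^2,\qquad \bar L=\bar b\cdot\nabla+D:\nabla^2.$$
Note that $\bar Lf\in L^1(\mu)$ for $f\in C_c^\infty(\mathbb R^d)$.

### 2.2 The time-reversed diffusion

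**Lemma 2.2 (Integration by parts).** *We have $h=\rho\,b_{\rm rev}$ Lebesgue-almost everywhere, and*
$$\int f\,Lu\,d\mu=\int u\,\bar Lf\,d\mu\qquad\text{for all } f\in C_c^\infty(\mathbb R^d),\ u\in C^2(\mathbb R^d). \tag{3}$$

**Proposition 2.3 (Time reversal).** *Under $\bar{\mathbf P}$, after extending the probability space if necessary, there is a Brownian motion $\bar W$ such that*
$$\bar M_t:=X_t-X_0-\int_0^t\bar b(X_s)\,ds=\int_0^t\sigma(X_s)\,d\bar W_s.$$

Both statements are proved in Section 6.1. For the proposition, one would like to apply (3) to the solution $u$ of the backward Kolmogorov equation, but this function need not be $C^2$. We therefore mollify the coefficients at scale $1/n$. They change by $O(1/n)$, while the Hessian of $u$ is then $O(n)$. The resulting error is bounded and tends to zero as a distribution, which suffices because $\mu$ has a density.

## 3 The $e_p$ of stationary diffusions

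Define the local entropy production rate and its integral along a path by
$$q(x)=\begin{cases}b_{\rm irr}^\top D^-b_{\rm irr}(x)&\text{if }b_{\rm irr}(x)\in\operatorname{Range}\sigma(x),\\+\infty&\text{otherwise},\end{cases}\qquad A_t=\int_0^tq(X_s)\,ds.$$
Since $\operatorname{Range}\sigma=\operatorname{Range}D$, diagonalising $D$ gives
$$b_{\rm irr}^\top(D+\varepsilon I)^{-1}b_{\rm irr}\uparrow q,\qquad (D+\varepsilon I)^{-2}D\to D^-\qquad\text{as }\varepsilon\downarrow0. \tag{4}$$
In particular $q$ and $D^-$ are Borel. Reversing a path does not change $A_T$. Hence $A_T$ has the same law under $\mathbf P$ and $\bar{\mathbf P}$, and by Tonelli's theorem
$$\mathbf E[A_T]=\bar{\mathbf E}[A_T]=T\int q\,d\mu. \tag{5}$$

**Theorem 3.1.** *Under Assumption 2.1:*

1. *$\mathbf P\sim\bar{\mathbf P}$ if and only if $A_T<\infty$ $\mathbf P$-almost surely.*
2. *$e_p=\int q\,d\mu$ in $[0,+\infty]$. In other words, (2) holds.*

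**Remark 3.2 (The original statements).** Theorem 3.1 contains all three theorems of [1, Section 4].

- The first assumes that $b_{\rm irr}\in\operatorname{Range}\sigma$ $\mu$-a.e. and that the integral in (2) is finite. Then $A_T<\infty$ a.s. by (5), so the measures are equivalent and the formula holds.
- The second replaces finiteness of the integral by the condition that the stochastic exponential of $-2\int\sigma^-b_{\rm irr}(x_t)\cdot dw_t$ has mean one. Under the range condition, $q=2|\sigma^-b_{\rm irr}|^2$ $\mu$-a.e. So the existence of this Itô integral already means that $A_T<\infty$ a.s., and the condition on the mean is not needed.
- The third assumes that $\sigma\in C^2$ and $\mu(q=\infty)>0$. The expected time spent in $\{q=\infty\}$ is then positive, so $\mathbf P(A_T=\infty)>0$. Thus $e_p=\infty$ and the measures are not equivalent, whether or not $\sigma\in C^2$.

The last conclusion is written $\mathbf P\perp\bar{\mathbf P}$ in [2], where a footnote to the chapter outline defines this to mean "not equivalent". Here we use *mutually singular* in its usual sense. Proposition 3.4 gives singularity in that sense on $\{A_T=\infty\}$, and Example 4.1 shows that it can fail on the whole path space.

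The theorem follows in a few lines from the next two propositions; see Section 6.2.3.

### 3.1 Regular case

**Proposition 3.3.** *Suppose that $A_T<\infty$ almost surely. Under $\bar{\mathbf P}$, the process $N_t=\int_0^t(D^-b_{\rm irr})(X_s)\cdot d\bar M_s$ is a continuous local martingale with $\langle N\rangle=2A$, and*
$$d\mathbf P=e^{N_T-A_T}\,d\bar{\mathbf P}.$$

The proof is in Section 6.2.1. We use Girsanov's theorem to add $2b_{\rm irr}$ to the drift of the reversed process until $A$ reaches a given level. Up to that time the process solves (1), and pathwise uniqueness for (1) identifies it.

### 3.2 Singular case

Let $\mathbf P\wedge\bar{\mathbf P}$ be the measure whose density with respect to $\mathbf P+\bar{\mathbf P}$ is the minimum of the densities of $\mathbf P$ and $\bar{\mathbf P}$. It vanishes on a set exactly when the restrictions of the two measures to that set are mutually singular.

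**Proposition 3.4.** *We have*
$$\int e^{A_T/4}\,d(\mathbf P\wedge\bar{\mathbf P})\le1.$$
*In particular, $\mathbf P$ and $\bar{\mathbf P}$ are mutually singular on $\{A_T=\infty\}$.*

The proof is in Section 6.2.2. We choose one exponential supermartingale for each measure so that the stochastic integrals cancel in their product.

## 4 Examples

In both examples $d=2$, $\rho$ is the standard Gaussian density, and $J$ is the rotation by a right angle.

**Example 4.1 (Neither equivalent nor mutually singular).** Let $\sigma=0$ and $b(x)=(|x|-1)^+Jx$. The flow rotates each circle about the origin, so it preserves $\rho$. Here $b_{\rm irr}=b$, so $q=\infty$ outside the unit disc. Thus $e_p=\infty$ and the measures are not equivalent. However, $\mathbf P$ and $\bar{\mathbf P}$ coincide on the constant paths in the unit disc, which have positive probability.

**Example 4.2 (Equivalent, with infinite entropy production).** Let $\sigma=\sqrt2\,I$ and $b(x)=-x+e^{|x|^2}Jx$. To construct a solution, take a stationary solution of $dy_t=-y_t\,dt+\sqrt2\,dw'_t$ and rotate $y_t$ through the angle $\int_0^te^{|y_s|^2}ds$. The result has a rotation-invariant law and modulus $|y_t|$, so its density is $\rho$ at every time. The function $q(x)=|x|^2e^{2|x|^2}$ is continuous but not $\mu$-integrable. Hence $\mathbf P\sim\bar{\mathbf P}$ and $e_p=\infty$.

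## 5 Discussion

### 5.1 Comparison with earlier proofs

The table lists the main steps of the proof in [1, 2] and what replaces them.

| Step in [1, 2] | Here |
|---|---|
| Well-posedness of the reversed martingale problem | Not needed |
| Girsanov's theorem for a sequence of localised equations, followed by gluing of the densities | One stopped exponential and monotone convergence |
| A separate proof under the exponential condition | Covered by the same argument |
| Stratonovich calculus and the Stroock–Varadhan support theorem | $\sqrt{UV}\le(U+V)/2$ |
| Linearity of the relative entropy in $T$, and disintegration over the initial state | Not needed; linearity follows from Theorem 3.1 |

The equality in [4] also relies on uniqueness for the reversed equation, and it requires the Girsanov exponential to be a true martingale. Neither property has to be checked here. On the other hand, the results of [4] hold in infinite dimensions, whereas Section 2 uses Lebesgue measure.

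One could also try to combine a general time-reversal theorem [7, 8, 9] with the general theory of absolute continuity for semimartingales [10, 11, 12]. That route rests on much longer arguments, and the hypotheses of the time-reversal theorem would still have to be deduced from Assumption 2.1. Some such step is necessary, since (3) alone does not identify the reversed process, as [4] also points out. Section 6.1 supplies this step directly.

### 5.2 Origin of the ingredients

Formula (2) is due to Da Costa and Pavliotis, and the techniques used here are classical.

- Reducing time reversal to a duality for the backward Kolmogorov equation is the method of Haussmann and Pardoux [7]. The vanishing of $h$ on $\{\rho=0\}$ is also known from [7, 8].
- Duality with smoothed coefficients is a standard tool for Fokker–Planck equations [13, Chapter 9]. The two mollification estimates in Section 6.1 are commutator arguments of the Friedrichs and DiPerna–Lions type [14].
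- Stopping when the energy reaches a given level follows Liptser and Shiryaev [10, Chapter 7]. Léonard [12] likewise uses exponential supermartingales as test functions and assumes uniqueness for only one of the two measures.
- Proposition 3.4 is an elementary version of the Hellinger process criterion for singularity [11, Chapter IV].

Our contribution is to arrange these ideas into a short proof that needs only Assumption 2.1.

## 6 Addendum: Proofs

Besides Itô's formula and basic martingale theory, we use the following textbook facts.

**(F1)** For an equation with locally Lipschitz coefficients, the maximal solution exists for any initial value and driving Brownian motion. It is a time-homogeneous Markov process, and its law is determined by the initial law. Any process that solves the equation up to a stopping time, with the same initial value and Brownian motion, agrees with it up to that time [15, Chapter IV].

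**(F2)** If the coefficients are in $C_c^\infty$, the solution $\xi_s(y)$ started at $y$ is twice mean-square differentiable in $y$, and its derivatives solve the formally differentiated equations. For $g\in C_c^\infty$, the function $(s,y)\mapsto\mathbb E[g(\xi_s(y))]$ is $C^{1,2}$ and solves the backward Kolmogorov equation [16, Chapter 5].

**(F3)** Suppose that $\bar b(X)$ is a.s. integrable in time and that $f(X_t)-f(X_0)-\int_0^t\bar Lf(X_s)\,ds$ is a local martingale for $f=x_i$ and $f=x_ix_j$. Then $dX=\bar b(X)\,dt+\sigma(X)\,d\bar W$ for a Brownian motion $\bar W$ on an extension of the space [17, Proposition 5.4.6].

**(F4)** Let $W$ be a Brownian motion and $\theta$ a progressive process with $\int_0^T|\theta|^2dt$ bounded by a constant. Then $\exp(\int_0^T\theta\cdot dW-\frac12\int_0^T|\theta|^2dt)$ is the density of a probability measure that agrees with the original one at time $0$, and under which $W-\int_0^\cdot\theta\,dt$ is a Brownian motion [17, Section 3.5].

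**(F5)** The integral of a bounded predictable process against a semimartingale is unchanged on passing to an absolutely continuous probability measure [18, Chapter IV, Section 2].

Fix a smooth probability density $k$ supported in the unit ball, and put $k_n(z)=n^dk(nz)$. Constants $C$ never depend on $n$ or on the parameter $\lambda$ below.

### 6.1 Time reversal of stationary diffusions

#### 6.1.1 Integration by parts

*Proof of Lemma 2.2.* For the first claim we must show that $h=0$ a.e. on $\{\rho=0\}$. Let $\psi\in C_c^\infty$ and $\rho_n=\rho*k_n$. Since $D$ is locally Lipschitz, for $x\in\operatorname{supp}\psi$ we have
$$|h*k_n-D\nabla\rho_n|(x)=\Big|\int\big(D(y)-D(x)\big)\nabla k_n(x-y)\,\rho(y)\,dy\Big|\le C\,(\rho*\kappa_n)(x),$$
where $\kappa_n(z)=|z|\,|\nabla k_n(z)|=n^d\kappa_1(nz)$. For $\lambda>0$, integration by parts gives
$$\Big|\int\psi\,e^{-\lambda\rho_n}D\nabla\rho_n\,dx\Big|=\frac1\lambda\Big|\int e^{-\lambda\rho_n}\,\nabla\cdot(\psi D)\,dx\Big|\le\frac C\lambda.$$
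Combine these two bounds and let $n\to\infty$. Since $\rho_n\to\rho$ a.e., $h*k_n\to h$ in $L^1_{\rm loc}$, and $\rho*\kappa_n\to\|\kappa_1\|_{L^1}\,\rho$ in $L^1$, we obtain
$$\Big|\int\psi\,e^{-\lambda\rho}\,h\,dx\Big|\le\frac C\lambda+C\int\rho\,e^{-\lambda\rho}\,dx.$$
Letting $\lambda\to\infty$ yields $\int_{\{\rho=0\}}\psi h\,dx=0$. As $\psi$ is arbitrary, the first claim follows.

Next, Itô's formula and stationarity give $\int L(fu)\,d\mu=0$, that is,
$$\int fLu\,d\mu=-\int uLf\,d\mu-2\int\nabla f\cdot D\nabla u\,d\mu.$$
Testing $\nabla\cdot(D\rho)=\rho\,b_{\rm rev}$ against $u\nabla f$ gives
$$-\int\nabla f\cdot D\nabla u\,d\mu=\int u\,\big(b_{\rm rev}\cdot\nabla f+D:\nabla^2f\big)\,d\mu.$$
Since $\bar b=2b_{\rm rev}-b$, these two identities imply (3). ∎

#### 6.1.2 The time-reversed diffusion

*Proof of Proposition 2.3.* **Step 1: duality.** We show that for $f,g\in C_c^\infty$ and $t\le T$,
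$$\mathbb E\big[f(x_0)\big(g(x_t)-g(x_0)\big)\big]=\int_0^t\mathbb E\big[\bar Lf(x_0)\,g(x_s)\big]\,ds. \tag{6}$$

Take a ball $B_R$ containing $\operatorname{supp}f$. Multiply $b$ and $\sigma$ by a smooth compactly supported function equal to $1$ on $B_R$. This gives globally Lipschitz coefficients $b^R,\sigma^R$, with diffusion matrix $D^R$ and generator $L^R$. Let $x^R$ be the corresponding solution with the same $x_0$ and $w$.

Put $b_n=b^R*k_n$ and $\sigma_n=\sigma^R*k_n$, with diffusion matrix $D_n=\sigma_n\sigma_n^\top/2$, generator $L_n$, and solution $\xi^n_s(y)$ started at $y$. Then $D_n\to D^R$ in $W^{1,1}$, and
$$|b_n-b^R|+|\sigma_n-\sigma^R|+|D_n-D^R|\le\frac Cn,\qquad|\nabla b_n|+|\nabla\sigma_n|\le C,\qquad|\nabla^2b_n|+|\nabla^2\sigma_n|\le Cn.$$

By (F2), $u_n(s,y)=\mathbb E[g(\xi^n_s(y))]$ solves $\partial_su_n=L_nu_n$. The derivative $\nabla\xi^n$ solves a linear equation with coefficients bounded by $C$, so $\mathbb E|\nabla\xi_s^n|^4\le C$ by Gronwall's lemma. The second derivative solves the same linear equation, started at zero, with extra drift and volatility terms bounded by $Cn|\nabla\xi^n|^2$. Hence $\mathbb E|\nabla^2\xi^n_s|^2\le Cn^2$. By the chain rule,
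$$|\nabla u_n|\le C,\qquad|\nabla^2u_n|\le Cn\qquad\text{on }[0,T]\times\mathbb R^d.$$

It follows that the error $r_n=(L_n-L^R)u_n$ satisfies $|r_n|\le C$. Moreover, for $\psi\in C_c^\infty$,
$$\int\psi\,r_n\,dx=\int\Big(\psi\,(b_n-b^R)-\nabla\cdot\big(\psi\,(D_n-D^R)\big)\Big)\cdot\nabla u_n\,dx\longrightarrow0$$
uniformly in $s$. Because the $r_n$ are uniformly bounded, this convergence extends by density to every $\psi\in L^1$, and in particular to $\psi=f\rho$.

Since $L^R=L$ on $\operatorname{supp}f$, identity (3) gives
$$\int f\,\big(u_n(t,\cdot)-g\big)\,d\mu=\int_0^t\!\!\int fL_nu_n\,d\mu\,ds=\int_0^t\!\!\int u_n\,\bar Lf\,d\mu\,ds+\int_0^t\!\!\int f\rho\,r_n\,dx\,ds.$$
Let $n\to\infty$. The last term vanishes. The coefficients converge uniformly with a common Lipschitz constant, so by Gronwall's lemma $u_n(s,y)\to\mathbb E[g(x^R_s)\mid x_0=y]$ boundedly. This proves (6) with $x^R$ in place of $x$.

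Finally, $x^R=x$ on the event $\{\sup_{s\le T}|x_s|<R\}$. Letting $R\to\infty$ gives (6) by dominated convergence.

**Step 2: the martingale property.** For $f\in C_c^\infty$ and $0\le s\le t\le T$, consider the integrable random variable
$$\Delta=f(x_s)-f(x_t)-\int_s^t\bar Lf(x_r)\,dr.$$
By stationarity, (6) at time $t-s$ says that $\mathbb E[\Delta\,g(x_t)]=0$ for every $g\in C_c^\infty$. Hence $\mathbb E[\Delta\mid x_t]=0$. The past and future of a Markov process are conditionally independent given the present, so
$$\mathbb E[\Delta\mid x_r,\ t\le r\le T]=0.$$
This says that $f(X_t)-f(X_0)-\int_0^t\bar Lf(X_r)\,dr$ is a $\bar{\mathbf P}$-martingale. Stopping at the exit times of balls gives the local martingale property for $f=x_i$ and $f=x_ix_j$. We conclude by (F3). ∎

### 6.2 The $e_p$ of stationary diffusions

#### 6.2.1 Regular case

*Proof of Proposition 3.3.* Work under $\bar{\mathbf P}$ and put $\varphi=D^-b_{\rm irr}$. Wherever $q<\infty$, we have $D\varphi=b_{\rm irr}$ and $\varphi^\top D\varphi=q$. Since $A_T<\infty$, the process $\theta_t=(\sigma^\top\varphi)(X_t)$ therefore satisfies
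$$\sigma(X_t)\,\theta_t=2b_{\rm irr}(X_t),\qquad|\theta_t|^2=2q(X_t)\qquad\text{for a.e. }t.$$
Thus $N=\int\varphi(X)\cdot d\bar M=\int\theta\cdot d\bar W$ is well defined, with $\langle N\rangle=2A$. The first expression shows that $N$ is a functional of $X$ alone.

Fix $n\ge1$ and let $\tau=T\wedge\inf\{t:A_t\ge n\}$. By (F4), $d\mathbf Q=e^{N_\tau-A_\tau}\,d\bar{\mathbf P}$ is a probability measure under which $X_0$ has law $\mu$ and $W_t=\bar W_t-\int_0^{t\wedge\tau}\theta_s\,ds$ is a Brownian motion. As $\bar b+2b_{\rm irr}=b$,
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t\qquad\text{on }[0,\tau].$$
Let $Y$ be the solution of (1) driven by $W$ with $Y_0=X_0$. By (F1), $Y$ has law $\mathbf P$ under $\mathbf Q$, and $Y=X$ on $[0,\tau]$.

If $A_T(X)<n$, then $\tau=T$ and $Y=X$. Otherwise $A_T(Y)\ge A_\tau(Y)=A_\tau(X)=n$. Hence, for every Borel set $B$ of paths,
$$\mathbf P\big(B\cap\{A_T<n\}\big)=\mathbf Q\big(X\in B,\ A_T(X)<n\big)=\bar{\mathbf E}\big[e^{N_T-A_T}\,\mathbf 1_{B\cap\{A_T<n\}}\big].$$
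Since $A_T$ is a.s. finite under both $\mathbf P$ and $\bar{\mathbf P}$, letting $n\to\infty$ finishes the proof. ∎

#### 6.2.2 Singular case

*Proof of Proposition 3.4.* Write $\Lambda=\mathbf P\wedge\bar{\mathbf P}$. We may assume that $\Lambda\ne0$. The process $M_t=X_t-X_0-\int_0^tb(X_s)\,ds$ is a continuous local martingale under $\mathbf P$, and so is $\bar M$ under $\bar{\mathbf P}$. Both have quadratic covariation $2\int_0^tD(X_s)\,ds$.

For a bounded Borel field $\varphi:\mathbb R^d\to\mathbb R^d$, evaluated along $X$, set
$$U=\exp\Big(-\int_0^T\varphi\cdot dM-\int_0^T\varphi^\top D\varphi\,dt\Big),\qquad V=\exp\Big(\int_0^T\varphi\cdot d\bar M-\int_0^T\varphi^\top D\varphi\,dt\Big).$$
These are terminal values of positive local martingales started at $1$, so $\mathbf E[U]\le1$ and $\bar{\mathbf E}[V]\le1$.

By (F5), applied to the normalisation of $\Lambda$, the integrals $\int_0^T\varphi\cdot dX$ computed under $\mathbf P$ and under $\bar{\mathbf P}$ agree $\Lambda$-a.e. They therefore cancel in $UV$. Since $b-\bar b=2b_{\rm irr}$,
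$$\int\exp\Big(\int_0^T\big(\varphi\cdot b_{\rm irr}-\varphi^\top D\varphi\big)\,dt\Big)\,d\Lambda=\int\sqrt{UV}\,d\Lambda\le\frac{\mathbf E[U]+\bar{\mathbf E}[V]}2\le1. \tag{7}$$

Now choose $\varphi=\frac12(D+I/n)^{-1}b_{\rm irr}\,\mathbf 1_{\{|b_{\rm irr}|\le n\}}$. Then $\varphi^\top D\varphi\le\varphi^\top(D+I/n)\varphi=\frac12\,\varphi\cdot b_{\rm irr}$, so
$$\varphi\cdot b_{\rm irr}-\varphi^\top D\varphi\ \ge\ \tfrac14\,b_{\rm irr}^\top(D+I/n)^{-1}b_{\rm irr}\,\mathbf 1_{\{|b_{\rm irr}|\le n\}}.$$
By (4), the right-hand side increases to $q/4$ as $n\to\infty$. Monotone convergence in (7) gives $\int e^{A_T/4}\,d\Lambda\le1$. In particular $\Lambda(A_T=\infty)=0$. ∎

#### 6.2.3 The entropy production formula

*Proof of Theorem 3.1.* Suppose first that $\mathbf P(A_T=\infty)>0$. By Proposition 3.4, $\mathbf P$ is not absolutely continuous with respect to $\bar{\mathbf P}$, so $e_p=\infty$. By (5), $\int q\,d\mu=\infty$ as well.

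Suppose now that $A_T<\infty$ almost surely. The density in Proposition 3.3 is positive, so $\mathbf P\sim\bar{\mathbf P}$. Time reversal is a measurable involution that exchanges the two measures, whence
$$Te_p=\mathrm H[\mathbf P\mid\bar{\mathbf P}]=\mathrm H[\bar{\mathbf P}\mid\mathbf P]=\bar{\mathbf E}[A_T-N_T].$$

If $\bar{\mathbf E}[A_T]<\infty$, then $N$ is a square-integrable martingale, so $\bar{\mathbf E}[N_T]=0$.

If $\bar{\mathbf E}[A_T]=\infty$, we use $y\le e^y$ to write
$$A_T-N_T\ \ge\ \tfrac12A_T-2\exp\big(\tfrac12N_T-\tfrac14A_T\big).$$
The exponential here is the stochastic exponential of $N/2$, so its mean is at most $1$. Hence $\bar{\mathbf E}[A_T-N_T]=\infty$.

In both cases $Te_p=\bar{\mathbf E}[A_T]$, which equals $T\int q\,d\mu$ by (5). ∎
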